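\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[The interior Backus problem: a short proof]{The interior Backus problem: \\ a short proof of local solvability in H\"older spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interior Backus problem asks for a harmonic function in the unit ball whose gradient has a prescribed modulus on the sphere. Kan, Magnanini and Onodera solved it in $C^{1+\al}$ for data close to $1$ which are either even in the vertical variable or axially symmetric. We give a short and self-contained proof of their theorem. In both symmetry classes, we write the horizontal gradient of a solution of the linearized problem as a linear factor times an average along segments. One elementary estimate for these averages shows that the nonlinearity is a bounded quadratic map, and a single contraction argument settles both cases. No Schauder theory is used. The same formula shows that the axially symmetric solution is of class $C^{2+\al}$ up to the boundary.
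\end{abstract}

\keywords{Backus problem, nonlinear boundary conditions, irregular oblique derivative problem}
\subjclass[2020]{35J65, 35C15, 35B07}

\maketitle

\section{Introduction}

Denote by $B$ the open unit ball of $\RR^N$, $N\ge2$, and by $\cS$ its boundary. Given a positive function $g$ on $\cS$, the \textit{interior Backus problem} asks for $u\in C^1(\ol B)\cap C^2(B)$ satisfying
\begin{equation}
\label{backus}
\De u=0 \ \mbox{ in } \ B,\qquad |\na u|=g \ \mbox{ on } \ \cS.
\end{equation}
In hydrodynamic terms, one seeks a potential flow in $B$ whose speed on $\cS$ is known.

The problem goes back to Backus \cite{Ba}, who settled the planar case. His interest came from the exterior version, which models surveys of the intensity of the Earth's gravitational and magnetic fields. In three dimensions, the exterior problem was solved near the monopole by Jorge \cite{Jo}, and near the dipole, for axially symmetric data, by Kan, Magnanini and Onodera \cite{KMO1}. More recently, Kaiser \cite{Ka} treated the axially symmetric exterior problem without a smallness assumption, by reducing it to a singular elliptic equation in a meridian plane.

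Here we are concerned with solutions of \eqref{backus} close to $f(x)=x_N$. We write $x=(x',x_N)$ and $\pa_j=\pa/\pa x_j$, and we let $\na'$ and $\De'$ act on $x'$. If $u=f+v$, the boundary condition becomes
$$
2\,\pa_Nv+|\na v|^2=g^2-1 \ \mbox{ on } \ \cS,
$$
so that the linearized problem is
\begin{equation}
\label{oblique}
\De v=0 \ \mbox{ in } \ B,\qquad \pa_Nv=\fhi \ \mbox{ on } \ \cS.
\end{equation}
The vertical direction is tangent to $\cS$ along the equator $\cE=\{x\in\cS:x_N=0\}$. Because of this, $\na v$ is in general less regular than $\fhi$ (see \cite{Al,KMO2}), which obstructs the obvious iteration. Kan, Magnanini and Onodera \cite{KMO2} found that either of two symmetries removes the obstruction.

Let us fix the notation needed for their result. For $\al\in(0,1)$, we denote by $|\cdot|_0$ the supremum norm on $\ol B$ and by $[\,\cdot\,]_\al$ the $\al$-H\"older seminorm. The norm of $C^{k+\al}(\ol B)$ is
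$$
|F|_{k+\al}=\sum_{|\gamma|\le k}|D^\gamma F|_0+\sum_{|\gamma|=k}[D^\gamma F]_\al .
$$
The subscripts ``even'' and ``odd'' indicate the closed subspaces of functions with that parity in $x_N$. The subscript ``ax'' indicates the closed subspace of \textit{axially symmetric} functions, those depending only on $|x'|$ and $x_N$.

\begin{thm}[{\cite[Theorem 1.1]{KMO2}}]
\label{thm:main}
For every $\al\in(0,1)$ there are $\de_0>0$ and $C>0$, depending only on $N$ and $\al$, such that the following holds whenever $|g-1|_{1+\al}\le\de_0$.
\begin{itemize}
\item[(i)] For $g\in C^{1+\al}_{\rm even}(\ol B)$, some $u\in C^2(B)\cap C^{1+\al}_{\rm odd}(\ol B)$ solves \eqref{backus} and
$$
|u-f|_{1+\al}\le C\,|g-1|_{1+\al}.
$$
\item[(ii)] For $g\in C^{1+\al}_{\rm ax}(\ol B)$ and any $h\in\RR$, some $u\in C^2(B)\cap C^{1+\al}_{\rm ax}(\ol B)$ solves \eqref{backus}, equals $h$ on $\cE$, and satisfies
$$
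|u-h-f|_{1+\al}\le C\,|g-1|_{1+\al}.
$$
\end{itemize}
\end{thm}

To our knowledge, the only previous proof is the one in \cite{KMO2}. It begins with a theory of \eqref{oblique} for general data. The solution is found by a vertical integration, corrected by a Dirichlet problem in the equatorial ball, and $x_ND^2_{x'}v$ is estimated with the help of Schauder theory and an approximation argument. The two cases then need different nonlinear operators, each with its own estimates. In (i) one divides $v$ by $x_N$, while in (ii) one modifies $|\na v|^2$ inside the ball by a cut-off construction.

Our proof rests on the observation that the two cases have the same form, provided that \textit{one integrates in the variables on which the symmetry acts}: vertically in (i), but horizontally in (ii). If $w$ is the Poisson integral of $\fhi$, then \eqref{oblique} has a solution with $\pa_Nv=w$ and
\begin{align*}
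\na'v&=x_N\int_0^1(\na'w)(x',sx_N)\,ds &&\mbox{in case (i)},\\
\na'v&=-x'\int_0^1s^{N-2}\,(\pa_Nw)(sx',x_N)\,ds &&\mbox{in case (ii)}.
\end{align*}
Thus $|\na v|^2=w^2+|y|^2|a|^2$, where $y$ stands for $x_N$ or $x'$, and $a$ is an average along segments. Averaging gains a derivative at the price of a factor $|y|^2$, and this is exactly the factor that multiplies $|a|^2$. Hence $|\na v|^2$ is as regular as $\fhi$. The general linear theory, the equatorial Dirichlet problem, the Schauder estimates, the approximation and the cut-off are no longer needed.

Several ingredients are borrowed. The contraction scheme is that of \cite{Jo,KMO1,KMO2}. The vertical integration, and the idea of estimating it through the growth of derivatives near $\cS$, come from Alimov \cite{Al} by way of \cite{KMO2}; our Lemma~\ref{lem:average} is a variant of the argument in \cite[Section~3]{KMO2}. The horizontal formula is the classical flux identity behind the Stokes stream function. What we add is its use in this problem, and the resulting reduction of the whole theorem to one bilinear estimate. Apart from the basic properties of harmonic functions, of the Poisson integral and of H\"older spaces, we use only the contraction principle without proof.

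The two formulas are derived in Section~\ref{sec:formula}, and the bilinear estimate in Section~\ref{sec:estimate}. Section~\ref{sec:existence} contains the proof of Theorem~\ref{thm:main}, followed by a remark on the additional regularity of the solution in case (ii).

\section{Explicit solutions of the oblique derivative \\ problem with symmetric data}
\label{sec:formula}

\subsection{A common notation for the two symmetries}
We define a Banach space $X$, an orthogonal projection $y=y(x)$ of $x$, and its rank $m$, as follows:
$$
\begin{array}{llll}
\mbox{case (i):} & X=C^{1+\al}_{\rm even}(\ol B),\quad & y=(0,x_N),\quad & m=1;\\[3pt]
\mbox{case (ii):} & X=C^{1+\al}_{\rm ax}(\ol B), & y=(x',0), & m=N-1.
\end{array}
$$
We call a function \textit{symmetric} if it is even in $x_N$ in case (i), or axially symmetric in case (ii). For $0\le s\le1$, the map $T_sx=x-(1-s)\,y$ multiplies the component $y$ by $s$ and fixes the others. We set
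$$
\cA[H](x)=\int_0^1s^{m-1}H(T_sx)\,ds,
$$
componentwise if $H$ is a vector field. Since $|T_sx|\le|x|$, we may differentiate under the integral sign when $H$ is smooth in $B$.

Finally, let $\rho(x)=1-|x|^2$ and let $|\cS|$ be the area of $\cS$. The Poisson integral of $\fhi\in X$ is
$$
w(x)=\int_\cS P(x;\xi)\,\fhi(\xi)\,dS_\xi,\qquad P(x;\xi)=\frac{\rho(x)}{|\cS|\,|x-\xi|^N}.
$$
It is harmonic in $B$ and extends continuously to $\ol B$, with $w=\fhi$ on $\cS$. It is symmetric, because $P$ is invariant under orthogonal maps.

\subsection{A representation formula for the gradient}

\begin{prop}
\label{prop:formula}
To each $\fhi\in X$ one can associate, linearly, a harmonic function $v$ in $B$ with $v(0)=0$, which is odd in $x_N$ in case {\rm(i)} and axially symmetric in case {\rm(ii)}, and such that
\begin{equation}
\label{gradient}
\begin{aligned}
\na v&=(x_N\,a,\ w), & a&=\cA[\na'w], &&\mbox{in case {\rm(i)}},\\
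\na v&=(-a\,x',\ w), & a&=\cA[\pa_Nw], &&\mbox{in case {\rm(ii)}}.
\end{aligned}
\end{equation}
In both cases $a$ is symmetric.
\end{prop}

\begin{proof}
The symmetry of $a$ follows from that of $w$.

(i) The function $v(x)=\int_0^{x_N}w(x',t)\,dt$ is odd in $x_N$ and satisfies \eqref{gradient}. Since $w$ is harmonic and even in $x_N$,
$$
\De v(x)=\pa_Nw(x)-\int_0^{x_N}\pa_N^2w(x',t)\,dt=\pa_Nw(x',0)=0.
$$

(ii) The function
$$
v(x)=\int_0^{x_N}w(0,t)\,dt-|x'|^2\int_0^1t\,a(tx',x_N)\,dt
$$
is smooth and axially symmetric. The last term equals $\int_0^{|x'|}r\,a(re,x_N)\,dr$ for any unit vector $e\in\RR^{N-1}$. Hence $\na'v=-a\,x'$, and
\begin{equation}
\label{flux}
-\De'v=(N-1)\,a+x'\cdot\na'a=\int_0^1\frac{d}{ds}\Bigl[s^{N-1}(\pa_Nw)(sx',x_N)\Bigr]ds=\pa_Nw.
\end{equation}
It follows that $\De'(\pa_Nv-w)=-\De w=0$. Thus, on each horizontal section of $B$, the function $\pa_Nv-w$ is harmonic, radial, and zero at the center. By the mean value property it vanishes identically. This proves \eqref{gradient}, and then \eqref{flux} reads $\De v=0$.
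\end{proof}

\section{A bilinear estimate for the linearized problem}
\label{sec:estimate}

From now on, $C$ denotes positive constants depending only on $N$ and $\al$. We shall use the product rule $|FG|_{k+\al}\le C\,|F|_{k+\al}|G|_{k+\al}$, $k=0,1$, without comment.

\begin{thm}
\label{thm:bilinear}
Let $v$ and $\tilde v$ be associated with $\fhi,\tilde\fhi\in X$ by Proposition~\ref{prop:formula}, and set $\cQ[\fhi,\tilde\fhi]=\na v\cdot\na\tilde v$. Then $v\in C^{1+\al}(\ol B)$, $\cQ[\fhi,\tilde\fhi]\in X$, and
$$
|v|_{1+\al}\le K\,|\fhi|_{1+\al},\qquad
\bigl|\cQ[\fhi,\tilde\fhi]\bigr|_{1+\al}\le K\,|\fhi|_{1+\al}\,|\tilde\fhi|_{1+\al},
$$
where $K>0$ depends only on $N$ and $\al$.
\end{thm}

We need three lemmas. The first two are classical: they go back to Hardy and Littlewood \cite{HL} and to Kellogg \cite{Ke}, and versions of both appear in \cite{Al,KMO2}. We include their proofs.

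\begin{lem}
\label{lem:HL}
If $F\in C^1(B)$ satisfies $|F(0)|\le M$ and $|\na F|\le M\rho^{\al-1}$ in $B$, then $F$ extends to $\ol B$ with $|F|_\al\le CM$.
\end{lem}

\begin{proof}
Take distinct $p,q\in B$ and put $\de=|p-q|/2<1$. We integrate $\na F$ along the broken line with vertices $p$, $(1-\de)p$, $(1-\de)q$, $q$. Since $\rho\bigl((1-t)x\bigr)\ge t$ for $x\in B$ and $0\le t\le1$, we get
$$
|F(p)-F(q)|\le2M\int_0^\de t^{\al-1}dt+M\de^{\al-1}|p-q|\le CM\,|p-q|^\al.
$$
The choice $q=0$ also bounds $|F|_0$.
\end{proof}

\begin{lem}
\label{lem:poisson}
The Poisson integral $w$ of $\fhi\in C^{1+\al}(\ol B)$ satisfies
$$
|w|_{1+\al}\le C\,|\fhi|_{1+\al}\quad\mbox{and}\quad
|D^kw|\le C\,|\fhi|_{1+\al}\,\rho^{1+\al-k}\ \mbox{ in } B,\quad k=2,3.
$$
\end{lem}

\begin{proof}
For $x\in B$ and $\xi\in\cS$ we have $\rho(x)\le2|x-\xi|\le4$. The Leibniz rule therefore gives $|D_x^kP(x;\xi)|\le C\,|x-\xi|^{1-N-k}$ for $k=1,2,3$.

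Fix $x\in B$ and $k\in\{2,3\}$, and let $\ell$ be the first order Taylor polynomial of $\fhi$ at $x$. Then $w-\ell$ is the Poisson integral of $\fhi-\ell$, $D^k\ell=0$, and $|\fhi(\xi)-\ell(\xi)|\le C\,|\fhi|_{1+\al}|x-\xi|^{1+\al}$. Hence
$$
|D^kw(x)|\le C\,|\fhi|_{1+\al}\int_\cS|x-\xi|^{2+\al-N-k}\,dS_\xi.
$$
Let $r_j=2^j\rho(x)$. The sets $\{\xi\in\cS:r_j/2\le|x-\xi|<r_j\}$, $j\ge0$, cover $\cS$ and have area at most $Cr_j^{N-1}$. So the integral is at most $C\sum_jr_j^{1+\al-k}\le C\rho(x)^{1+\al-k}$, which is the second estimate.

Since $|w|_0\le|\fhi|_0$ and $|\na w(0)|\le C\,|\fhi|_0$, the first estimate follows from the case $k=2$ and Lemma~\ref{lem:HL}, applied to each $\pa_jw$.
\end{proof}

The third lemma is the gain of a derivative announced in the Introduction.

\begin{lem}
\label{lem:average}
Let $H\in C^\al(\ol B)\cap C^2(B)$ satisfy $|H|_\al\le M$ and $|D^kH|\le M\rho^{\al-k}$ in $B$ for $k=1,2$. Then $a=\cA[H]$ satisfies
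$$
|a|_\al\le M\quad\mbox{and}\quad\bigl|\,|y|^2\,\pa_ja\,\bigr|_\al\le CM,\quad j=1,\dots,N.
$$
\end{lem}

\begin{proof}
The first bound holds because $T_s$ is a linear map of norm at most $1$. Next,
$$
\rho(T_sx)=\rho(x)+(1-s^2)|y|^2\ge\rho(x)+(1-s)|y|^2.
$$
Differentiating under the integral sign and setting $t=1-s$, we find that
$$
|D^ka|\le M\int_0^1\bigl(\rho+t|y|^2\bigr)^{\al-k}dt,\qquad k=1,2.
$$
Consequently,
$$
|\na a|\le M\rho^{\al-1},\qquad
|y|^2|D^2a|\le M\int_0^\infty(\rho+\tau)^{\al-2}d\tau=\frac{M}{1-\al}\,\rho^{\al-1}.
$$
Thus $F=|y|^2\pa_ja$ vanishes at the origin and satisfies
$$
|\na F|\le2|\na a|+|y|^2|D^2a|\le CM\rho^{\al-1}.
$$
Lemma~\ref{lem:HL} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bilinear}]
By Lemma~\ref{lem:poisson}, each first derivative of $w$ satisfies the hypotheses of Lemma~\ref{lem:average} with $M=C\,|\fhi|_{1+\al}$. Therefore, with $a$ as in \eqref{gradient},
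\begin{equation}
\label{bounds}
|w|_{1+\al}+|a|_\al+\sum_{j=1}^N\bigl|\,|y|^2\,\pa_ja\,\bigr|_\al\le C\,|\fhi|_{1+\al}.
\end{equation}
The same holds for the functions $\tilde w$ and $\tilde a$ associated with $\tilde\fhi$. The bound for $v$ follows from \eqref{gradient}, \eqref{bounds} and $v(0)=0$.

In both cases, \eqref{gradient} gives
$$
\cQ[\fhi,\tilde\fhi]=w\,\tilde w+|y|^2\,a\cdot\tilde a.
$$
This function is symmetric, and in $B$ its derivatives are
$$
\pa_j\cQ[\fhi,\tilde\fhi]=\pa_j(w\,\tilde w)+2y_j\,a\cdot\tilde a+\bigl(|y|^2\pa_ja\bigr)\cdot\tilde a+a\cdot\bigl(|y|^2\pa_j\tilde a\bigr).
$$
By \eqref{bounds}, every term in the last two formulas has $C^\al(\ol B)$ norm at most $C\,|\fhi|_{1+\al}|\tilde\fhi|_{1+\al}$.
\end{proof}

\section{Solution of the nonlinear problem}
\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We treat the two cases together. If $g\in X$ and $|g-1|_{1+\al}\le1/2$, then $g>0$, $g^2-1\in X$, and
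$$
\ve:=|g^2-1|_{1+\al}\le C_0\,|g-1|_{1+\al}
$$
for some $C_0=C_0(N,\al)$. We choose $\de_0=\min\{1/2,\,1/(2KC_0)\}$, so that $K\ve\le1/2$, and define $\Psi:X\to X$ by
$$
\Psi[\fhi]=\tfrac12\bigl(g^2-1-\cQ[\fhi,\fhi]\bigr).
$$
Let $\fhi$ and $\tilde\fhi$ lie in the closed ball of $X$ with center $0$ and radius $\ve$. Since $\cQ$ is bilinear and $\cQ[\fhi,\tilde\fhi]=\cQ[\tilde\fhi,\fhi]$, Theorem~\ref{thm:bilinear} yields
\begin{gather*}
\bigl|\Psi[\fhi]\bigr|_{1+\al}\le\tfrac12(\ve+K\ve^2)\le\ve,\\
\bigl|\Psi[\fhi]-\Psi[\tilde\fhi]\bigr|_{1+\al}=\tfrac12\bigl|\cQ[\fhi+\tilde\fhi,\fhi-\tilde\fhi]\bigr|_{1+\al}\le\tfrac12\,|\fhi-\tilde\fhi|_{1+\al}.
\end{gather*}
By the contraction principle, $\Psi$ has a fixed point $\fhi$ in that ball.

Let $v$ be the harmonic function associated with $\fhi$. Then $|v|_{1+\al}\le KC_0\,|g-1|_{1+\al}$. Moreover, $\pa_Nv=w=\fhi$ on $\cS$, whence
$$
|\na(f+v)|^2=1+2\fhi+\cQ[\fhi,\fhi]=g^2 \ \mbox{ on } \ \cS.
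$$
In case (i), $u=f+v$ is odd in $x_N$ and has all the required properties. In case (ii), $v$ is axially symmetric, so it takes a constant value $c$ on $\cE$, with $|c|\le|v|_0$. Then $u=h+f+v-c$ is an axially symmetric solution, it equals $h$ on $\cE$, and $|u-h-f|_{1+\al}\le2\,|v|_{1+\al}$. The theorem follows with $C=2KC_0$.
\end{proof}

\begin{rem}
In case (ii), the solution belongs to $C^{2+\al}(\ol B)$, and
$$
|u-h-f|_{2+\al}\le C\,|g-1|_{1+\al}.
$$
This is a H\"older analogue of the regularity found in \cite{KMO1} for the exterior problem in Sobolev spaces. The derivatives $\pa_j\pa_Nv=\pa_jw$ are controlled by \eqref{bounds}. For $i,j<N$ and $x'\ne0$, axial symmetry and \eqref{flux} give
$$
\pa_i\pa_jv=-\de_{ij}\,a-\theta\,b,\qquad\theta=\frac{x_ix_j}{|x'|^2},\qquad b=x'\cdot\na'a=\pa_Nw-(N-1)\,a.
$$
Here $|b|_\al\le C\,|\fhi|_{1+\al}$ by \eqref{bounds}, and $b$ vanishes on the axis, so $|b(p)|\le[b]_\al|p'|^\al$. For points $p,q$ off the axis we also have
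$$
|\theta(p)-\theta(q)|\le4\min\Bigl\{1,\frac{|p-q|}{|p'|}\Bigr\}\le4\,\frac{|p-q|^\al}{|p'|^\al}.
$$
Since $|\theta|\le1$, we conclude that $|\theta b|_\al\le5\,|b|_\al$, and the claim follows.
\end{rem}

\end{document}
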